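\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ti}{\mathrm i}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Beta integrals for representations of small index]
{Beta integrals for representations of small index\\ and superconformal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a $q$-beta integral attached to any self-dual representation of a compact simple Lie group whose Dynkin index does not exceed that of the adjoint representation. Apart from a short list of cases, which need a second explicit factor, the value can be read off from the Hilbert series of the ring of invariants. This gives a common proof of the Askey--Wilson integral, Macdonald's constant term identity and integrals of Gustafson and Ito. It also yields integrals for spin groups and for $E_6$, as well as the $E_7$ integral conjectured by Okazaki and Smith. As an application, we show that the corresponding three-dimensional superconformal indices decouple, and we evaluate them.
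\end{abstract}

\maketitle

\section{Introduction}

Euler's beta integral can be generalized by adding parameters or by adding variables. The first route leads to the Askey--Wilson integral \cite{aw}
\begin{equation}\label{aw}
\frac{(q)_\infty}2\oint\frac{(z^2,z^{-2})_\infty}{\prod_{j=1}^4(t_jz,t_j/z)_\infty}\,\frac{dz}{2\pi\ti z}=\frac{(t_1t_2t_3t_4)_\infty}{\prod_{i<j}(t_it_j)_\infty}.
\end{equation}
The second leads, through the work of Selberg and Dyson, to the constant term identity conjectured by Macdonald \cite{m2} for all root systems and proved by Cherednik \cite{ch}. Gustafson \cite{g1,g2} found that the two routes can be combined for the classical root systems and $G_2$, and Ito \cite{it} added an integral of type $F_4$.

These results all concern one integral. Let $G$ be a compact, simply connected simple Lie group of rank $r$, with maximal torus $\T$, root system $R$ and Weyl group $W$. Given non-trivial irreducible representations $V_1,\dots,V_n$, put $V=V_1\oplus\dots\oplus V_n$ and
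\begin{equation}\label{i}
I(t)=\frac{(q)_\infty^r}{|W|}\int_\T\frac{\prod_{\alpha\in R}(z^\alpha)_\infty}{\prod_{i=1}^n\prod_{v\in V_i}(t_iz^v)_\infty}\,dz,\qquad |t_i|<1.
\end{equation}
Here, $v$ runs through the weights of $V_i$ with multiplicity and $dz$ is normalized Haar measure. For \eqref{aw} one takes four copies of the defining representation of $\mathrm{SU}(2)$, and for Macdonald's identity the adjoint representation. In both cases, the Dynkin index $T(V)$ equals the dual Coxeter number $h$.

In physics, \eqref{i} is the half-index of a three-dimensional gauge theory \cite{dgp}. Okazaki and Smith \cite{os1,os2} interpreted the known evaluations as confinement and predicted new ones, notably for $E_6$ and $E_7$. Some of their predictions for classical groups are limits of elliptic beta integrals \cite{dg}. To our knowledge, the cases of $E_6$ and $E_7$ have remained open, and no general theorem has explained why an integral \eqref{i} should be a product.

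Our purpose is to prove such a theorem. At $q=0$, \eqref{i} is Molien's formula for the Hilbert series $H(t)$ of the invariants in the symmetric algebra of $V$. Define integers $b_d$, for non-zero multi-indices $d$, by
\begin{equation}\label{h}
H(t)=\prod_d(1-t^d)^{-b_d}.
\end{equation}
Suppose that $V$ is self-dual and $T(V)\leq h$. We will show that, with a short list of exceptions, only finitely many $b_d$ are non-zero and
\begin{equation}\label{main}
I(t)=\prod_d(t^d)_\infty^{-b_d}.
\end{equation}
We also give a finite formula for the exponents. In the excluded cases, among them Macdonald's, there is a second factor that we determine as well. The full statement is Theorem \ref{mt}. For instance, three copies of the $56$-dimensional representation of $E_7$ give
\begin{multline}\label{e7}
\frac{(q)_\infty^7}{2903040}\int_\T\frac{\prod_{\alpha\in E_7}(z^\alpha)_\infty}{\prod_{v\in\mathbf{56}}(t_1z^v,t_2z^v,t_3z^v)_\infty}\,dz
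=\frac{(Y^{12})_\infty}{(Y^4,Y^6)_\infty\prod_{i<j}(t_it_j)_\infty}\\
\times\frac1{\prod_{i\leq j}(Y^2t_it_j)_\infty\prod_{i\leq j\leq k}(Y^3/t_it_jt_k)_\infty\prod_{i\leq j\leq k\leq l}(t_it_jt_kt_l)_\infty},
\end{multline}
where $Y=t_1t_2t_3$ and all indices run from $1$ to $3$.

The idea of the proof is to expand $I(t)$ in powers of $t$ and view the coefficients as rational functions of $q$. We show that the plethystic logarithm of $I(t)$ has no finite poles except a simple one at $q=1$. Under the bound on the index, it is also regular at $q=\infty$. It is then determined by its values at $0$ and $\infty$. The first step holds for every $V$. It is an analogue of the theorem of Kontsevich and Soibelman on admissible series \cite{ks}, and the idea of approaching such statements through asymptotics at roots of unity is found in \cite{gswz}. The only part of the argument that goes case by case is an elementary inequality for weights.

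We were led to these questions by Rosengren's study \cite{r} of superconformal indices for three-dimensional theories \cite{gr}. These are integrals with one continuous and one discrete variable. He observed that, in two examples of rank one, the index of a product $fg$ of test functions is the product of a functional of $f$ and a functional of $g$. We will see that this \emph{decoupling} occurs for every $G$ and every $V$ as above, and that it comes from Macdonald's affine denominator formula.

The method has two limitations. It says nothing about representations of index $h+1$ with a balancing condition, such as the six-parameter integral in \cite{r}. It also misses cases of index $h$ that are not self-dual. In particular, for $E_6$ we treat two copies of $\mathbf{27}\oplus\overline{\mathbf{27}}$, but not four copies of $\mathbf{27}$.

The paper is organized as follows. In \S\ref{fs} we study the functional underlying \eqref{i} and locate the poles in $q$. The product formulas are proved in \S\ref{ps} and made explicit for exceptional groups in \S\ref{es}. Superconformal indices are treated in \S\ref{ss}.

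We write $(a)_k=\prod_{j=0}^{k-1}(1-aq^j)$, with several arguments standing for a product. In analytic statements, $0<|q|<1$. The inner product is normalized so that long roots have $|\alpha|^2=2$. We denote by $P$ the weight lattice and by $Q^\vee$ the coroot lattice, which is even, dual to $P$ and contained in $P$. Moreover, $\varepsilon$ is the sign character of $W$, $\rho$ the half-sum of positive roots and $\theta$ the highest root, so that $(\rho,\theta)=h-1$. The Dynkin index is defined by
$$\sum_{v\in V}(v,u)^2=2\,T(V)\,|u|^2;$$
for the adjoint representation it equals $h$. We put $t_v=t_i$ for $v\in V_i$. The point $q^\lambda$ of the complex torus is defined by $(q^\lambda)^x=q^{(x,\lambda)}$, and $[z^x]f$ is the coefficient of $z^x$ in $f$. Simple roots are numbered as in \cite{bou}.

\section{The Macdonald functional}\label{fs}

\subsection{The affine denominator formula}

Call $x\in P$ \emph{$h$-regular} if $(x,\alpha)\notin h\mathbb Z$ for all roots $\alpha$. The only such weight in the fundamental alcove of $W\ltimes hQ^\vee$ is $\rho$. Hence, the $h$-regular weights are precisely those of the form
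\begin{equation}\label{x}
x=w\rho+h\lambda,\qquad w\in W,\quad\lambda\in Q^\vee,
\end{equation}
and $w$, $\lambda$ are unique. Let
$$e(x)=\frac{|x|^2-|\rho|^2}{2h}.$$
We put $a(x)=\varepsilon(w)q^{e(x)}$ for $x$ as in \eqref{x}, and $a(x)=0$ for other $x\in P$. Then
\begin{equation}\label{as}
a(wx)=\varepsilon(w)a(x),\qquad a(x+h\lambda)=q^{(x,\lambda)+h|\lambda|^2/2}a(x).
\end{equation}
Macdonald's denominator formula \cite{m1} states that
\begin{equation}\label{md}
\Theta(z):=\sum_{x\in P}a(x)z^x=(q)_\infty^r\,z^\rho\prod_{\alpha>0}(z^{-\alpha},qz^\alpha)_\infty.
\end{equation}
In particular, each non-zero $a(x)$ is, up to sign, a non-negative integer power of $q$.

Let $\mathbf A$ be the linear functional on Laurent polynomials given by $\mathbf A(z^x)=a(x)$. We write $\delta(z)=\sum_w\varepsilon(w)z^{w\rho}$ for the Weyl denominator. Since
$$\delta(z)\Theta(1/z)=(q)_\infty^r\prod_{\alpha\in R}(z^\alpha)_\infty,$$
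it follows from \eqref{as} that, for $W$-invariant $f$,
\begin{equation}\label{af}
\frac{(q)_\infty^r}{|W|}\int_\T f(z)\prod_{\alpha\in R}(z^\alpha)_\infty\,dz=\frac{\mathbf A(\delta f)}{|W|}=\mathbf A(z^\rho f).
\end{equation}
We apply this to
$$F_t(z)=\prod_{v\in V}\frac1{(t_vz^v)_\infty}=\prod_{v\in V}\sum_{n=0}^\infty\frac{(t_vz^v)^n}{(q)_n}$$
and obtain
\begin{equation}\label{is}
I(t)=\mathbf A(z^\rho F_t)=\sum_{n\in\mathbb Z_{\geq0}^V}a\Big(\rho+\sum_vn_vv\Big)\prod_v\frac{t_v^{n_v}}{(q)_{n_v}}.
\end{equation}
Thus, $I(t)$ is a power series in $t$ with constant term $1$. Its coefficients are rational functions of $q$, whose finite poles are at roots of unity. We will think of it in this way until questions of convergence arise.

\subsection{Roots of unity}

At $q=1$, the functional \eqref{af} is evaluation at the point $z_0=\exp(2\pi\ti\rho/h)$, a fact going back to Kostant \cite{k2}. We need an extension to other roots of unity.

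\begin{lemma}\label{fl}
Let $q=\zeta$ be a root of unity of order $m$. If $f$ and $g$ are Laurent polynomials and $f$ is $W$-invariant, then
$$\mathbf A\big(f(z^m)g(z)\big)=f(z_0)\,\mathbf A(g).$$
\end{lemma}

\begin{proof}
For $\lambda\in Q^\vee$, let
$$(\tau_\lambda g)(z)=\zeta^{-h|\lambda|^2/2}z^{h\lambda}g(\zeta^{-\lambda}z).$$
By \eqref{as}, $\mathbf A\circ\tau_\lambda=\mathbf A$ and $\mathbf A\circ w=\varepsilon(w)\mathbf A$. As $|\lambda|^2$ is even, $\tau_{m\lambda}$ is multiplication by $z^{hm\lambda}$. Hence, $\mathbf A$ vanishes on the ideal of the finite group
$$X=\{z\in\T:\ z^{hm\lambda}=1\text{ for all }\lambda\in Q^\vee\},$$
so that $\mathbf A(g)=\sum_{z\in X}c(z)g(z)$ for some numbers $c(z)$. It is enough to show that $z^m\in Wz_0$ whenever $c(z)\neq0$.

For $z\in X$ we have $z^m=\exp(2\pi\ti x/h)$ with $x\in P$. If $x$ is $h$-regular, then $z^m\in Wz_0$ by \eqref{x}. Otherwise, $z^\alpha=\zeta^k$ for some root $\alpha$ and some integer $k$. Let $\lambda=k\alpha^\vee$, and let $s_\alpha$ be the reflection in $\alpha$. The map $y\mapsto s_\alpha(\zeta^{-\lambda}y)$ permutes $X$ and fixes $z$. Writing $\alpha^\vee=j\alpha$ with $j\in\{1,2,3\}$, we also have
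$$z^{h\lambda}=\zeta^{hjk^2}=\zeta^{h|\lambda|^2/2}.$$
Thus, $\tau_\lambda s_\alpha$ fixes the function on $X$ that is $1$ at $z$ and $0$ elsewhere. Since this operator changes the sign of $\mathbf A$, we conclude that $c(z)=0$.
\end{proof}

\subsection{An integrality theorem}

Let $\psi_k$ be the substitution that replaces $q$, $z$ and each $t_i$ by their $k$-th powers. We recall the plethystic exponential and its inverse,
$$\Exp f=\exp\sum_{k\geq1}\frac{\psi_kf}k,\qquad\Log f=\sum_{k\geq1}\frac{\mu(k)}k\,\psi_k\log f,$$
where $\mu$ is the M\"obius function. They preserve integrality of power series, and
$$\Exp(t^d)=\frac1{1-t^d},\qquad\Exp\Big(\frac{q^kt^d}{1-q}\Big)=\frac1{(q^kt^d)_\infty}.$$
The following result holds without any assumption on $V$.

\begin{theorem}\label{it}
The coefficients of the power series $(1-q)\Log I(t)$ are polynomials in $q$ with integer coefficients.
\end{theorem}

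\begin{proof}
The main point is to find a series $S(t)\in\mathbb C[[t]]$ with the following property. If $\zeta$ is any root of unity, $m$ is its order and $q=\zeta e^\hbar$, then, coefficientwise in $t$,
\begin{equation}\label{wkb}
\log I(t)=-\frac{S(t^m)}{m^2\hbar}+O(1),\qquad\hbar\to0.
\end{equation}

Let $U=\sum_vt_vz^v$ and $\Psi=\sum_{k\geq1}\psi_kU/k^2$. In the sum
$$\log F_t=\sum_{k\geq1}\frac{\psi_kU}{k(1-q^k)},$$
the terms with a pole at $\hbar=0$ are those with $m\mid k$. It follows that
\begin{equation}\label{fw}
F_t=\exp\Big(-\frac{\psi_m\Psi}{m^2\hbar}\Big)\,F',
\end{equation}
where $F'=1+O(t)$ contains no negative powers of $\hbar$.

Define the gradient by $\nabla z^x=xz^x$ and let $\Delta=(\nabla^2-|\rho|^2)/2h$, so that $\Delta z^x=e(x)z^x$. If $\mathbf A_\zeta$ denotes the functional at $q=\zeta$, then $\mathbf A=\mathbf A_\zeta\circ e^{\hbar\Delta}$. To compute the action of $e^{\hbar\Delta}$, we introduce a variable $s$ and solve
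\begin{equation}\label{hj}
\partial_s\Sigma=-\frac{(\nabla\Sigma,\nabla\Sigma)}{2h},\qquad\Sigma\big|_{s=0}=\Psi.
\end{equation}
Since $\Psi=O(t)$, this can be done recursively in the degree in $t$. The solution is $O(t)$, and its coefficients are polynomials in $s$ and $W$-invariant Laurent polynomials in $z$. The series $\Sigma_m=\Sigma(z^m,t^m,s)/m^2$ satisfies the same equation, with initial value $\psi_m\Psi/m^2$.

Now define $K$ by
$$e^{s\hbar\Delta}(z^\rho F_t)=e^{-\Sigma_m/\hbar}K.$$
Each coefficient of $K$, as a series in $t$, is a Laurent polynomial in $z$ over $\mathbb C[s]((\hbar))$. When we differentiate in $s$, the terms of order $1/\hbar$ cancel by \eqref{hj}, leaving
$$\partial_sK=\hbar\Delta K-\frac{K\,\nabla^2\Sigma_m+2(\nabla\Sigma_m,\nabla K)}{2h},\qquad K\big|_{s=0}=z^\rho F'.$$
Suppose that $K$ contained negative powers of $\hbar$. Among such terms, take one of lowest degree in $t$ and then of lowest degree in $\hbar$. By the differential equation, its coefficient is independent of $s$, and by \eqref{fw} it vanishes at $s=0$. Thus, there are no such terms.

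We put $s=1$ and apply $\mathbf A_\zeta$. With $S(t)=\Sigma(z_0,t,1)$, Lemma \ref{fl} gives
$$I(t)=\exp\Big(-\frac{S(t^m)}{m^2\hbar}\Big)\,\mathbf A_\zeta(K).$$
The last factor is a power series in $t$ and $\hbar$ that equals $1$ at $t=0$. This proves \eqref{wkb}.

Next, $q^k=\zeta^ke^{k\hbar}$, where $\zeta^k$ has order $m/\gcd(m,k)$. By \eqref{wkb}, the polar part of $\Log I(t)$ at $\hbar=0$ is
$$-\frac1\hbar\sum_{k\geq1}\mu(k)\,\frac{S(t^{l_k})}{l_k^2},\qquad l_k=\operatorname{lcm}(m,k).$$
If $m>1$, choose a prime $p$ dividing $m$. For $p\nmid k$, the terms indexed by $k$ and $pk$ cancel, and the remaining terms vanish. Hence, the only finite pole of $\Log I(t)$ is at $q=1$, and it is at most simple. The coefficients of $(1-q)\Log I(t)$ are therefore polynomials. They are integral since $I(t)\in\mathbb Z[[q,t]]$.
\end{proof}

\section{Product formulas}\label{ps}

\subsection{Behaviour at infinity}

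To bound the degrees of the polynomials in Theorem \ref{it}, we study \eqref{is} for large $q$. For $\lambda\in Q^\vee$, write $k_v=(v,\lambda)$ and define the integer
\begin{equation}\label{d}
D(\lambda)=\frac{h|\lambda|^2}2-(\rho,\lambda)-\sum_{v:\,k_v>0}\binom{k_v}2
\end{equation}
and the polynomial
\begin{equation}\label{el}
E_\lambda(t)=\sum_{w\in W}\varepsilon(w)\,[z^{w\rho+h\lambda-\rho}]\prod_{v:\,k_v>0}(-t_vz^v)^{k_v-1}(1-t_vz^v).
\end{equation}
We have $D(0)=0$ and $E_0=1$. Note that only the second term in \eqref{d} fails to be $W$-invariant. Hence, if $\lambda$ is not dominant and $\lambda^+$ is its dominant conjugate, then
\begin{equation}\label{nd}
D(\lambda)=D(\lambda^+)+(\rho,\lambda^+-\lambda)\geq D(\lambda^+)+1.
\end{equation}

\begin{proposition}\label{pp}
Assume that $D(\lambda)\geq0$ for all dominant $\lambda\in Q^\vee$. Define $b_d$ by \eqref{h} and $c_d$ by
\begin{equation}\label{c}
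C(t)=\sum_{\substack{\lambda\ \mathrm{dominant}\\ D(\lambda)=0}}E_\lambda(t)=\prod_d(1-t^d)^{-c_d}.
\end{equation}
Then, as power series in $t$,
\begin{equation}\label{gp}
I(t)=\prod_d\frac{(qt^d)_\infty^{c_d}}{(t^d)_\infty^{b_d}}.
\end{equation}
If $D(\lambda)>0$ for all dominant $\lambda\neq0$, then all $c_d$ vanish and
\begin{equation}\label{bf}
\sum_db_dt^d=-\sum_{\substack{\lambda\ \mathrm{dominant}\\ D(\lambda)=1}}E_\lambda(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $p=1/q$, so that
$$\frac1{(q)_n}=\frac{(-1)^np^{\binom{n+1}2}}{(1-p)\dotsm(1-p^n)}.$$
Consider a non-zero term in \eqref{is}, and write $x=\rho+\sum_vn_vv$ as in \eqref{x}. Then $e(x)=(x,\lambda)-h|\lambda|^2/2$. The order of the term in $p$ is therefore
$$\sum_v\left(\binom{n_v+1}2-n_vk_v\right)+\frac{h|\lambda|^2}2-(\rho,\lambda)=D(\lambda)+\sum_v\xi_v,$$
where
$$\xi_v=\begin{cases}(n_v-k_v)(n_v-k_v+1)/2,&k_v>0,\\ n_v(n_v+1)/2-n_vk_v,&k_v\leq0.\end{cases}$$
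The $\xi_v$ are non-negative integers. We have $\xi_v=0$ exactly when $n_v\in\{k_v-1,k_v\}$ in the first case and $n_v=0$ in the second. Thus, the terms with a given $\lambda$ and with all $\xi_v=0$ add up to $p^{D(\lambda)}\big(E_\lambda(t)+O(p)\big)$.

By \eqref{nd}, it follows that the coefficients of $I(t)$ are regular at $q=\infty$, and that $I(t)=C(t)$ there. The coefficients of $\Log I(t)$ are then also regular at infinity. By Theorem \ref{it},
$$\Log I(t)=\frac{f_0(t)+qf_1(t)}{1-q},$$
with $f_0$ and $f_1$ independent of $q$. Putting $q=0$ gives $f_0=\Log H$, and putting $q=\infty$ gives $f_1=-\Log C$. This proves \eqref{gp}.

Under the stronger assumption, $C=1$ and
$$I(t)=\Exp\Big(-\frac{pf_0}{1-p}\Big)=1-pf_0+O(p^2).$$
The only term of order $0$ in \eqref{is} is the constant $1$. By \eqref{nd}, the terms of order $1$ are of two kinds. Either $\lambda$ is dominant, $D(\lambda)=1$ and all $\xi_v=0$, or $\lambda=0$ and $\sum_vn_v=1$. The terms of the second kind contribute
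$$-\sum_it_i\sum_{w\in W}\varepsilon(w)\,[z^{w\rho-\rho}]\sum_{v\in V_i}z^v.$$
This vanishes, as the coefficient of $-t_i$ is the multiplicity of the trivial representation in $V_i$. We arrive at \eqref{bf}.
\end{proof}

\subsection{Representations of small index}

We now verify the hypothesis of Proposition \ref{pp}. A self-dual representation with $T(V)=h$ will be called \emph{critical} if, up to isomorphisms of Lie algebras, it is one of the following:
\begin{itemize}
\item the adjoint representation,
\item $N-2$ copies of the vector representation of $\mathfrak{so}_N$, $N\geq5$,
\item two copies of $\Lambda^3\mathbb C^6$ for $\mathfrak{sl}_6$, or of $\Lambda^2_0\mathbb C^6$ for $\mathfrak{sp}_6$.
\end{itemize}
Here, $\Lambda^k_0$ denotes the $k$-th fundamental representation of a symplectic algebra.

\begin{lemma}\label{dl}
If $V$ is self-dual and $T(V)\leq h$, then $D(\lambda)\geq0$ for dominant $\lambda$. If $V$ is not critical, there is a constant $c>0$ such that $D(\lambda)\geq c|\lambda|$ for dominant $\lambda$.
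\end{lemma}

\begin{proof}
Let $N_V(u)=\sum_{v\in V}|(v,u)|$. By self-duality,
\begin{equation}\label{dn}
D(\lambda)=\frac{(h-T(V))|\lambda|^2}2+\frac{N_V(\lambda)}4-(\rho,\lambda).
\end{equation}
We will show that, with one exception, each irreducible summand $U$ of $V$ satisfies
\begin{equation}\label{l1}
\frac{N_U(u)}{4\,T(U)}\geq\frac{(\rho,u)}h\qquad\text{for all dominant }u.
\end{equation}
Adding these inequalities gives
\begin{equation}\label{db}
D(\lambda)\geq\Big(1-\frac{T(V)}h\Big)\sum_{\alpha>0}\frac{(\alpha,\lambda)\big((\alpha,\lambda)-1\big)}2\geq0.
\end{equation}

The irreducible representations of index at most $h$ were listed in \cite{ave}; the list follows from Weyl's dimension formula. A summand that is not self-dual occurs together with its dual, so it has index at most $h/2$. Up to duality and triality, this leaves the adjoint representation, the defining representations of the classical algebras and of $G_2$, the representation $\Lambda^3_0$ of $\mathfrak{sp}_6$, and those in the table below. Since $N_U=N_{U^*}$, duality is immaterial in \eqref{l1}.

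For the adjoint representation, \eqref{l1} is an equality. In the other cases we use that, for any numbers $|\phi_v|\leq1$, the left-hand side is at least $(\sigma,u)$, where
$$\sigma=\frac1{4\,T(U)}\sum_{v\in U}\phi_vv.$$

The weights of the defining representations satisfy $|(v,\rho)|\leq h/2$. We may then take $\phi_v=2(v,\rho)/h$, which gives $\sigma=\rho/h$. For $\mathfrak{sl}_N$, $\mathfrak{sp}_{2n}$ and $G_2$ we even have $|(v,\rho)|<h/2$, so $\phi_v$ can be scaled up and \eqref{l1} is strict for $u\neq0$. For $\mathfrak{so}_N$ we have $N_U(u)=2\sum|u_i|$, and equality holds only on the ray through $\omega_1$.

In the table we take $\phi_v=\sgn(v,\rho)$, except in the rows marked $*$. Vectors are given in the usual orthogonal coordinates for the classical types, and in the basis of simple roots for the exceptional types.
{\small
$$\begin{array}{l|c|c|c}
U&T(U)&\sigma&\rho/h\\ \hline
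A_{N-1},\ \Lambda^2&\frac{N-2}2&\big(\frac{N+1-2i-\sgn(N+1-2i)}{2N-4}\big)_i&\big(\frac{N+1-2i}{2N}\big)_i\\[3pt]
A_5,\ \Lambda^3&3&\frac16(3,1,1,-1,-1,-3)&\frac1{12}(5,3,1,-1,-3,-5)\\[3pt]
C_n,\ \Lambda_0^2&n-1&\frac1{n-1}(n-1,\dots,1,0)&\frac1{n+1}(n,\dots,2,1)\\[3pt]
B_3\text{--}B_6,\text{ spin}^*&2^{n-3}&\frac1{16}(9,7,5,3,3,1)&\frac1{4n-2}(2n-1,\dots,3,1)\\[3pt]
D_5,\text{ half-spin}^*&2&\frac1{16}(9,7,5,3,0)&\frac18(4,3,2,1,0)\\[3pt]
D_6,\text{ half-spin}&4&\frac18(5,3,3,1,1,\pm1)&\frac1{10}(5,4,3,2,1,0)\\[3pt]
F_4,\ \mathbf{26}&3&\frac13(3,6,9,5)&\frac19(8,15,21,11)\\[3pt]
E_6,\ \mathbf{27}&3&\frac16(5,6,9,12,9,5)&\frac1{12}(8,11,15,21,15,8)\\[3pt]
E_7,\ \mathbf{56}&6&\frac1{12}(12,19,24,36,29,20,11)&\frac1{36}(34,49,66,96,75,52,27)
\end{array}$$}
In the marked rows, the left-hand side of \eqref{l1} is the mean value of $|\sum\epsilon_iu_i|$ over all choices of signs $\epsilon_i$. We append zeroes to $u$ so that it has six coordinates, and take $\phi=\sgn(6\epsilon_1+5\epsilon_2+\dots+\epsilon_6)$. This gives the lower bound $(9u_1+7u_2+5u_3+3u_4+3u_5+u_6)/16$. For $B_n$, the vector $\sigma$ is thus truncated to $n$ coordinates. For $D_5$, we replace $u_5$ by $|u_5|$ and discard its term.

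In every row, $\sigma-\rho/h$ pairs non-negatively with all fundamental weights $\omega_j$, which proves \eqref{l1}. In the first row the pairing is $j(N-2j)/2N(N-2)$ for $j\leq N/2$, and it is symmetric under $j\mapsto N-j$. In the third row it is a positive multiple of $n-j$. The only vanishing pairings are with $\omega_{N/2}$ in the first row, $\omega_2$ and $\omega_4$ in the second, $\omega_n$ in the third, and one of $\omega_5$, $\omega_6$ for $D_6$.

The exception to \eqref{l1} is $\Lambda^3_0$ for $\mathfrak{sp}_6$, which has index $5/2$. As $h=4$, $V$ is then contained in the sum $V'$ of $\Lambda_0^3$ and three defining representations. By \eqref{d} it is enough to treat $V'$, which has index $4$. Its weights are $(\pm1,\pm1,\pm1)$ and four copies of each $\pm e_i$. Hence $N_{V'}(u)\geq16u_1+8u_2+8u_3$, which exceeds $4(\rho,u)=12u_1+8u_2+4u_3$ by at least $4u_1$. By \eqref{dn}, both claims hold in this case.

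It remains to prove the second claim in the other cases. A dominant $\lambda\neq0$ in $Q^\vee$ has $(\theta,\lambda)\geq2$. So if $T(V)<h$, the bound \eqref{db} is positive and grows quadratically. If $T(V)=h$, then \eqref{dn} is continuous and homogeneous of degree one. The claim then holds unless \eqref{l1} is an equality for all summands at a common $u\neq0$. The cases of equality found above are compatible with each other and with $T(V)=h$ only when $V$ is critical.
\end{proof}

If $D(\lambda)\geq c|\lambda|$, the sum in \eqref{bf} is finite. Both sides of \eqref{main} are then holomorphic for $|t_i|<1$. Combining Proposition \ref{pp} with Lemma \ref{dl}, we obtain our main result.

\begin{theorem}\label{mt}
Let $V$ be a self-dual representation with $T(V)\leq h$. Then the integral \eqref{i} is given by the product \eqref{gp}. If $V$ is not critical, only finitely many $b_d$ are non-zero, they are given by \eqref{bf}, and
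$$I(t)=\prod_d(t^d)_\infty^{-b_d},\qquad |t_i|<1.$$
\end{theorem}

The theorem covers, for example, all self-dual sums of vector and spin representations of $\mathrm{Spin}(N)$ with index at most $N-2$. The largest group for which spinors occur is $\mathrm{Spin}(13)$, with one spinor and three vectors. It also shows, without any case-by-case invariant theory, that for non-critical $V$ the Hilbert series \eqref{h} is a finite product.

\subsection{Two classical cases}

For $\mathrm{SU}(2)$ with four defining representations, $D(k\theta)=k$ for $k\geq0$. In terms of elementary symmetric polynomials, $E_\theta=e_4(t)-e_2(t)$. Thus, we recover \eqref{aw}.

For the adjoint representation, $D(\lambda)=0$ for all dominant $\lambda$. Since $\sum_{\alpha>0}(\alpha,\lambda)\alpha=h\lambda$ and $2(\rho,\lambda)$ is even, \eqref{el} becomes
$$E_\lambda=t^{2(\rho,\lambda)}\sum_{w\in W}\varepsilon(w)\,[z^{w\rho-\rho}]\prod_{(\alpha,\lambda)>0}(1-t^{-1}z^{-\alpha}).$$
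The only set of positive roots with sum $\rho-w\rho$ is the inversion set of $w^{-1}$ \cite{k1}. Hence $E_\lambda=\sum_wt^{2(\rho,\lambda)-\ell(w)}$, summed over the shortest coset representatives for the stabilizer of $\lambda$. It follows that $C(t)$ is the Poincar\'e series of the affine Weyl group modulo $W$. If $d_1,\dots,d_r$ are the degrees of $W$, then $C(t)=\prod_i(1-t^{d_i-1})^{-1}$ by Bott's formula \cite{bo}, and $H(t)=\prod_i(1-t^{d_i})^{-1}$ by Chevalley's theorem. Thus, \eqref{gp} reads
$$I(t)=\prod_{i=1}^r\frac{(qt^{d_i-1})_\infty}{(t^{d_i})_\infty}.$$
This is Macdonald's constant term identity with equal parameters. The affine Grassmannian, whose Poincar\'e series is $C(t^2)$, also plays a central role in the cohomological proof of Fishel, Grojnowski and Teleman \cite{fgt}.

\section{Exceptional beta integrals}\label{es}

\subsection{The exponents}

We will compute \eqref{bf} for the following representations of index $h$:
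$$(F_4,\ 3\times\mathbf{26}),\qquad\big(E_6,\ 2\times(\mathbf{27}\oplus\overline{\mathbf{27}})\big),\qquad(E_7,\ 3\times\mathbf{56}).$$
By \eqref{dn}, $D(\lambda)\geq(h\sigma-\rho,\lambda)$, with $\sigma$ as in the table. In the basis of simple roots, $h\sigma-\rho$ equals, respectively,
$$(1,3,6,4),\qquad(2,1,3,3,3,2),\qquad(1,4,3,6,6,4,3).$$
In each case, the single entry $1$ corresponds to the fundamental coweight $\theta$. Moreover, $|(v,\theta)|\leq1$ for all weights, so $D(\theta)=1$. The only term in \eqref{bf} is therefore $-E_\theta$.

Let $L$ be the root system orthogonal to $\theta$. The weights with $(v,\theta)=1$ are obtained by adding $\theta/2$ to the weights of a representation $M$ of $L$, of dimension $2h$. We grade $M$ by the variables $t_i$ and write $m_\mu(\Lambda^jM)$ for the graded multiplicity of the irreducible representation with highest weight $\mu$. Decompose each $x\in W\rho$ as
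$$x=\eta\,\frac\theta2+\mu+\rho_L,\qquad\eta=(x,\theta).$$

\begin{lemma}\label{ll}
In the three cases above,
$$\sum_db_dt^d=\sum_{\eta<0}m_\mu(\Lambda^{h+1+\eta}M)-\sum_{\eta>0}m_\mu(\Lambda^{h+1+\eta}M),$$
where the sums are over those $x\in W\rho$ for which $\mu$ is dominant for $L$.
\end{lemma}

\begin{proof}
Let $x=w\rho$. Since $(x+h\theta-\rho,\theta)=h+1+\eta$, the corresponding term in $E_\theta$ involves only $\Lambda^jM$ with $j=h+1+\eta$, and it carries the sign $(-1)^j$. By Weyl's character formula for $L$, the sum over the coset $W_Lw$ is $\varepsilon(w)(-1)^jm_\mu(\Lambda^jM)$, where $w$ is chosen so that $\mu$ is dominant. This $w$ is the shortest element of its coset.

The cosets correspond to the long roots $\beta=w^{-1}\theta$, and $\eta=(\rho,\beta)$. A simple reflection that moves $\beta$ changes $\eta$ by $\pm1$, unless it interchanges a simple root with its negative. Starting from $\beta=\theta$, where $j=2h$, we find that $\varepsilon(w)(-1)^j=\sgn\eta$.
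\end{proof}

For $E_7$ and $F_4$, $L$ is of type $D_6$ and $C_3$, and $M=U\otimes\mathbb C^3$ with $U$ the defining representation. For $E_6$, $L$ is of type $A_5$ and $M=(U\oplus U^*)\otimes\mathbb C^2$; we then view $\mu$ as a weight of $\mathrm{GL}_6$ and add the contributions of all its lifts. Write $\|\mu\|=\sum|\mu_i|$. We need three simple facts.
\begin{itemize}
\item A weight of $\Lambda^jM$ is an integer vector with $|\mu_i|\leq3$ (for $E_6$, $|\mu_i|\leq2$) and $\|\mu\|\leq\min(j,2h-j)$.
\item If $\|\mu\|=j$, the dual Cauchy identity shows that $m_\mu$ is the Schur polynomial $s_{\mu'}(t)$, where $\mu'$ is conjugate to the partition $(|\mu_i|)_i$. For $E_6$, it is the product of the Schur polynomials associated to the positive and negative parts of $\mu$.
\item The points with $|\eta|=h-1$ have $\mu=0$. They contribute the invariants in $\Lambda^2M$ and, with a minus sign, the line $\Lambda^{2h}M$.
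\end{itemize}
In particular, a point can contribute only if $\|\mu\|\leq h+1-|\eta|$. If equality holds, it contributes only for $\eta<0$.

\subsection{The root system $E_7$}

Here $h=18$, $|\rho|^2=399/2$ and $\rho_L=(5,4,3,2,1,0)$. Write $\mu+\rho_L=(x_1,\dots,x_6)$. Since $\mu_1\leq3$, the numbers $|x_i|$ form a subset of $\{0,1,\dots,8\}$. Let $y_1>y_2>y_3$ be its complement. The conditions $|x|=|\rho|$ and $\|\mu\|\leq19-|\eta|$ become
$$2(y_1^2+y_2^2+y_3^2)=9+\eta^2,\qquad y_1+y_2+y_3\geq|\eta|+2.$$
They have eight solutions:
$$\begin{array}{r|c|l@{\qquad\quad}r|c|l}
|\eta|&y&\mu&|\eta|&y&\mu\\ \hline
17&(8,7,6)&(0,0,0,0,0,0)&11&(6,5,2)&(3,3,1,1,0,0)\\
15&(8,7,2)&(1,1,1,1,0,0)&9&(5,4,2)&(3,3,3,1,0,0)\\
13&(8,4,3)&(2,2,2,0,0,0)&7&(4,3,2)&(3,3,3,3,0,0)\\
13&(7,6,2)&(3,1,1,1,0,0)&1&(2,1,0)&(3,3,3,3,3,\pm3)
\end{array}$$
All of them are weights, since $\eta\equiv\sum x_i\bmod 2$. As $\rho$ is the shortest regular dominant weight, such a point lies in $W\rho$ if and only if it is not orthogonal to any root. This fails exactly when $\eta=\sum\pm x_i$, where the number of minus signs has a prescribed parity.

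The identities $13=8+5+4-3-1$ and $9=8-7+6+3-1$ exclude $y=(7,6,2)$ and $y=(5,4,2)$. For $|\eta|=1$, the subsets of $\{3,\dots,8\}$ with sum $16$ all have three elements, so exactly one of the two signs survives. In the remaining rows, no such relation exists. Except in the first row, $\|\mu\|=19-|\eta|$. Lemma \ref{ll} now gives
$$\sum_db_dt^d=s_{1,1}+s_4+s_{3,3}+s_{4,2,2}+s_{4,4,4}+s_{6,6,6}-s_{12,12,12},$$
in terms of Schur polynomials in $t_1,t_2,t_3$. Expanding them in monomials, we have proved the following result.

\begin{corollary}
The identity \eqref{e7} holds for $|t_1|,|t_2|,|t_3|<1$.
\end{corollary}

\subsection{The root systems $E_6$ and $F_4$}

For $E_6$, $h=12$ and we need $\mu_1-\mu_6\leq4$. The number $\mu_1-\mu_6+5$ is the largest height of a root orthogonal to $\beta=w^{-1}\theta$. Thus, $\beta$ must not be orthogonal to either of the two highest roots. This leaves twelve positive roots and their negatives. Modulo $(1,\dots,1)$, the corresponding weights are
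$$\begin{array}{r|l@{\qquad\quad}r|l}
|\eta|&\mu&|\eta|&\mu\\ \hline
11&(0,0,0,0,0,0)&7&(2,2,-1,-1,-1,-1)\text{ and its dual}\\
10&(1,1,1,0,0,0)&6&(2,1,-1,-1,-2,-2)\text{ and its dual}\\
9&(1,1,0,0,-1,-1)&5&(2,2,0,0,-2,-2)\\
8&(2,2,0,0,0,-1)\text{ and its dual}&1&(2,2,2,-2,-2,-2)\\
7&(2,1,0,0,-1,-2)&&
\end{array}$$
The first two rows on the right have no lift with $|\mu_i|\leq2$ and $\|\mu\|\leq13-|\eta|$. For $|\eta|=10$, the lift $(0,0,0,-1,-1,-1)$ contributes as well as the one shown. In all other cases, only the lift shown contributes. Denoting the parameters of $\mathbf{27}$ by $a_1,a_2$ and those of $\overline{\mathbf{27}}$ by $b_1,b_2$, we obtain the following evaluation.

\begin{corollary}
Let $|a_i|,|b_i|<1$, $A=a_1a_2$ and $B=b_1b_2$. Then
\begin{multline*}
\frac{(q)_\infty^6}{51840}\int_\T\frac{\prod_{\alpha\in E_6}(z^\alpha)_\infty}{\prod_{v\in\mathbf{27}}(a_1z^v,a_2z^v,b_1z^{-v},b_2z^{-v})_\infty}\,dz\\
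=\frac{(A^6B^6)_\infty}{(A^2B^2,A^3B^3)_\infty\prod_i(B^2a_i,A^2b_i)_\infty\prod_{i,j}(a_ib_j,ABa_ib_j)_\infty}\\
\times\frac1{\prod_{i\leq j\leq k}(a_ia_ja_k,b_ib_jb_k)_\infty\prod_{i\leq j,\,k\leq l}(a_ia_jb_kb_l)_\infty},
\end{multline*}
where all indices run from $1$ to $2$.
\end{corollary}

For $F_4$, $h=9$ and $\rho_L=(3,2,1)$. The number $|\eta|$ and the coordinates of $\mu+\rho_L$ are the values $|(\rho,\gamma)|$ for four mutually orthogonal long roots $\gamma$. They thus form one of the sets $\{8,3,2,1\}$, $\{7,4,3,2\}$, $\{6,5,4,1\}$. The condition $\mu_1\leq3$ leaves $|\eta|=8,7,6,5,4,1$, with
$$\mu=(0,0,0),\ (1,1,1),\ (2,2,0),\ (3,2,0),\ (3,3,0),\ (3,3,3).$$
Hence,
$$\sum_db_dt^d=s_2+s_3+s_{2,2}+s_{2,2,1}+s_{2,2,2}+s_{3,3,3}-s_{6,6,6}.$$
This evaluates the $F_4$ integral considered by Ito \cite{it}.

\section{Superconformal indices}\label{ss}

For a $W$-invariant Laurent polynomial $f$, let
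$$\mathbf J(f;t,q)=\mathbf A(z^\rho fF_t).$$
By \eqref{af}, this is the integral \eqref{i} with $f$ inserted. Its Taylor coefficients in $t$ are rational in $q$, so we may also form the power series $\mathbf J(f;t,1/q)$. When $q$ is inverted, $F_t$ is replaced by $\prod_v(qt_vz^v)_\infty$. We first identify $\mathbf J(f;t,1/q)$ with a bilateral sum. Throughout this section, $V\neq0$ is self-dual with $T(V)\leq h$.

\begin{proposition}\label{sp}
Let $g$ be a $W$-invariant Laurent polynomial. There is a number $s_0>0$ such that, for $|s_i|<s_0$ and $z\in\T$,
\begin{equation}\label{ms}
\sum_{m\in Q^\vee}q^{h|m|^2/2}z^{hm}\,(\delta g)(q^mz)\prod_{v\in V}(q^{1+(v,m)}s_vz^v)_\infty=\Theta(z)\,\mathbf J(g;s,1/q).
\end{equation}
The sum converges absolutely and uniformly in $z$. If $V$ is not critical and $g=1$, one may take $s_0>1$.
\end{proposition}

\begin{proof}
Let $\chi$ be an irreducible character, and write $\delta\chi=\sum_w\varepsilon(w)z^{wx}$. Then
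$$\sum_{m\in Q^\vee}q^{h|m|^2/2}z^{hm}(\delta\chi)(q^mz)=q^{-e(x)}\sum_{w,m}\varepsilon(w)\,q^{e(wx+hm)}z^{wx+hm}.$$
If $x$ is not $h$-regular, the terms cancel in pairs. Otherwise, the double sum is $\pm\Theta(z)$, with the sign of $a(x)$. In either case, the result is $\Theta(z)$ times the value of $\mathbf A(z^\rho\chi)=a(x)$ at $1/q$. By linearity, \eqref{ms} holds for each coefficient in the expansion in powers of $s$.

It remains to show that the expanded series converges absolutely. For $k>0$, the expansion of $(q^{1-k}s_vz^v)_\infty$ is majorized by
$$\prod_{j\geq1}(1+|q|^{j-k}s_0)\leq\mathrm{const}\cdot|q|^{-\binom k2}s_0^k,$$
and for $k\leq0$ it is bounded. Put $\lambda=-m$. Since $|\delta(q^mz)|\leq|W|\,|q|^{-(\rho,\lambda^+)}$, the term indexed by $m$ is majorized by a constant times
$$|q|^{D(\lambda^+)-\kappa|\lambda|}\,s_0^{N_V(\lambda)/2}.$$
Here $\kappa\geq0$ depends on $g$ and vanishes for $g=1$. As $N_V$ is a norm, both statements about $s_0$ follow from Lemma \ref{dl}.
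\end{proof}

We now introduce the mixed sum and integral
\begin{multline}\label{sci}
\mathcal I(f,g)=\frac1{|W|}\sum_{m\in Q^\vee}\int z^{-hm}\,\delta(q^{m/2}z)\,\delta(q^{m/2}/z)\\
\times\prod_{v\in V}\frac{(q^{1+(v,m)/2}s_vz^{-v})_\infty}{(q^{(v,m)/2}t_vz^v)_\infty}\,f(q^{m/2}z)\,g(q^{m/2}/z)\,dz,
\end{multline}
where the $m$-th integral is over the cycle $q^{m/2}z\in\T$. When $T(V)=h$, $s_i=1/b_i$ and $t_i=b_iq^{N_i}$ with integers $N_i$, the quantity $\mathcal I(1,1)$ is, up to normalization, the superconformal index of the three-dimensional gauge theory with group $G$ and chiral multiplets in $V$. For $G=\mathrm{SU}(2)$, it is the four-parameter analogue of the six-parameter integral in \cite{gr,r}.

In the variable $y=q^{m/2}z$, the sum over $m$ in \eqref{sci} is the left-hand side of \eqref{ms} at the point $1/y$, multiplied by $\delta(y)f(y)F_t(y)$. Summing under the integral sign and using \eqref{af} gives the following result.

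\begin{theorem}
If $f$ and $g$ are $W$-invariant Laurent polynomials, $|t_i|<1$ and $|s_i|<s_0$, then
$$\mathcal I(f,g)=\mathbf J(f;t,q)\,\mathbf J(g;s,1/q).$$
\end{theorem}

This is the decoupling of \cite{r}, for an arbitrary simple gauge group. In the language of holomorphic blocks \cite{bdp}, the index is the product of a single block and its conjugate. As in \cite{r}, it follows that products of functions biorthogonal for the two factors satisfy a two-index biorthogonality with respect to \eqref{sci}.

Finally, inverting $q$ turns $1/(s^d)_\infty$ into $(qs^d)_\infty$. Theorem \ref{mt} therefore evaluates both the bilateral sum and the index.

\begin{corollary}
Let $V$ be self-dual and not critical, with $T(V)\leq h$, and let $b_d$ be given by \eqref{bf}. There is a number $s_0>1$ such that, for $|t_i|<1$, $|s_i|<s_0$ and $z\in\T$,
$$\sum_{m\in Q^\vee}q^{h|m|^2/2}z^{hm}\,\delta(q^mz)\prod_{v\in V}(q^{1+(v,m)}s_vz^v)_\infty=\Theta(z)\prod_d(qs^d)_\infty^{b_d}$$
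and
$$\mathcal I(1,1)=\prod_d\left(\frac{(qs^d)_\infty}{(t^d)_\infty}\right)^{b_d}.$$
\end{corollary}

The last product is the index of a theory of chiral multiplets without gauge fields, as confinement predicts. For the exceptional groups, its factors can be read off from \S\ref{es}.

\end{document}
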